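# Projective special Kähler structures from one curvature identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantegazza proved that a projective special Kähler structure on a Kähler manifold is equivalent to a circle bundle with connection and a cubic tensor satisfying certain equations. We give a short, self-contained proof of the full theorem. Both implications follow from one curvature identity, which holds before any of the equations is imposed.

## 1. Introduction

A projective special Kähler structure on $M$ is defined through an auxiliary cone over $M$. Mantegazza [M, Theorem 7.6] characterised these structures by data on $M$.

**Previous work.** The equations in his theorem are classical in supergravity; see [S, CRTV]. The analogous characterisation of affine special Kähler manifolds is due to Freed [F, Proposition 1.34]. I know of two proofs of the full projective theorem and one of a special case.

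- Mantegazza [M, §§3–7] computes the Levi-Civita connection and curvature of the cone in a lifted coframe. He then descends the cubic tensor and each of Freed's equations in turn, and checks the converse separately.
- Cortés and Hasegawa [CH] recover the theorem from a more general one on projective special complex manifolds, using c-projective structures and affine submersions.
- Macia and Swann [MSw], independently of [M], treat simply connected Kähler Lie groups with exact Kähler form. They compute with block matrices on the cone, starting from their earlier analysis of its special connection.

**What is new.** The theorem is Mantegazza's, and the contribution here is a simpler proof. We do not begin by making the cone Kähler and finding its Levi-Civita connection. We take an *arbitrary* circle connection $\varphi$ and an *arbitrary* field $A$ of cubic tensors, with no homogeneity assumed. The cone is then only almost Hermitian. It carries an explicit connection whose curvature is

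$$
i(d\varphi+2\omega)\,\mathrm{id}\;+\;(R+R_{FS}+A\wedge A)\;+\;(d^DA+2i\varphi\wedge A).
$$

This identity takes a few lines to prove, and its three terms give all the conditions of the theorem. It replaces the following separate calculations.

| Calculation in [M] | Replacement |
|---|---|
| Levi-Civita connection and curvature of the cone (Proposition 5.2) | The identity with $A=0$ |
| Homogeneity and patching of the cubic tensor (Lemma 6.2, Propositions 6.3 and 6.5) | The vertical part of the third term |
| Descent of the differential equation (Proposition 7.1) | The pullback of the third term by a section |
| The condition $d^\nabla J=0$ in the converse | The identity applied to a vertical field |

No frames, tensor components or submersion equations are needed, and no result of special geometry is assumed. The identity also shows that one condition of the theorem is often redundant (Section 5).

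**Ideas taken from earlier work.** When the equations hold, our connection is the familiar flat connection of special geometry [S, MSw, MSa]. The symmetry of the difference tensor and the splitting of curvature into linear and antilinear parts are in [F]. Homogeneity is deduced from flatness in [MSw, §6]. Mantegazza and Saha [MSa, §3.1] observe that torsion and $d^\nabla J$ are values of the curvature on the two vertical fields. We prove each of these facts where it is used.

## 2. The theorem

### Conventions

Everything is smooth. We regard the tangent bundle of an almost complex manifold as a complex vector bundle, so $iX$ is the complex structure applied to $X$. Endomorphisms and connections are only real-linear unless we say otherwise. For endomorphism-valued 1-forms,

$$(P\wedge Q)(U,V)=P_UQ_V-P_VQ_U .$$

Let $(M,g)$ be Kähler, with Kähler form $\omega=g(i\,\cdot,\cdot)$, Levi-Civita connection $D$ and curvature $R$. The Hermitian form $h=g+i\omega$ is complex-linear in its second argument. The curvature tensor of Fubini–Study type is

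$$R_{FS}(X,Y)Z=h(Y,Z)X-h(X,Z)Y-2i\,\omega(X,Y)Z .$$

A real-bilinear map $(X,Y)\mapsto A_XY$ from $T_xM\times T_xM$ to $T_xM$ is a *cubic tensor* if $h(A_XY,Z)$ is symmetric in $X,Y,Z$. This form is complex-linear in $Z$, hence in all three arguments. Thus $A_XY$ is symmetric, and antilinear in each of $X$ and $Y$. Let $\mathcal C\to M$ be the bundle of cubic tensors.

**Definition** ([M, §2]). A *projective special Kähler structure* on $M$ consists of a principal $\mathbb C^*$-bundle $\pi\colon N\to M$, a pseudo-Kähler structure $(J,\ \tilde h=\tilde g+i\tilde\omega)$ on $N$, and a connection $\nabla$ on $TN$, with the following properties. Here $\tilde D$ is the Levi-Civita connection of $\tilde g$.

- **(P1)** The fundamental fields of $1,i\in\mathbb C$ are $\xi$ and $i\xi=J\xi$. The metric $\tilde g$ is negative definite on $\mathbb C\xi$ and positive definite on $(\mathbb C\xi)^\perp$.
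- **(P2)** $\nabla$ is flat and torsion-free, $\nabla\tilde\omega=0$, and $d^\nabla J=0$, where $J$ is viewed as a $TN$-valued 1-form.
- **(P3)** $\nabla\xi=\tilde D\xi=\mathrm{id}$.
- **(P4)** $M$ is the Kähler quotient of $N$ by $S^1$.

As in [M, §4], the quotient is taken at the level $\tilde g(\xi,\xi)=-1$. So (P4) says that $d\pi\colon(\mathbb C\xi)^\perp\to TM$ is a complex-linear isometry at each point of this level set.

**Theorem** (Mantegazza). *To give a projective special Kähler structure on $M$ is equivalent to giving a principal $S^1$-bundle $\pi_S\colon S\to M$, a real connection form $\varphi$ on $S$, and a map $A\colon S\to\mathcal C$ over $M$, such that:*

1. *$d\varphi=-2\pi_S^*\omega$;*
2. *$A(ua)=a^{-2}A(u)$ for all $u\in S$ and $a\in S^1$;*
3. *for some family of local sections $s$ of $S$ whose domains cover $M$, the tensors $A^s=A\circ s$ satisfy*

$$R+R_{FS}+A^s\wedge A^s=0,\tag{D1}$$

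$$d^DA^s+2i\,s^*\varphi\wedge A^s=0.\tag{D2}$$

*In that case (D1) and (D2) hold for every local section. The two constructions are mutually inverse up to canonical isomorphism.*

**Comparison with the notation of [M].** There the tensor is $\eta=\sharp_2\sigma$, obtained by raising an index of a symmetric $(3,0)$-tensor $\sigma$. It corresponds to the cubic tensor $A=\eta+\bar\eta$, for which $h(A_XY,Z)=2\sigma(X,Y,Z)$. Multiplying $\eta$ by a complex number $\lambda$ multiplies $A$ by $\bar\lambda$. Also $\eta\wedge\eta=0$ by type, so $A\wedge A=[\eta\wedge\bar\eta]$. Writing $A=\gamma+\bar\gamma$ on $S$ and $\eta=\gamma\circ s$, conditions (2), (D1) and (D2) become exactly those of [M]:

$$\gamma(ua)=a^2\gamma(u),\qquad \Omega^{LC}+\Omega_{\mathbb P^n_{\mathbb C}}+[\eta\wedge\bar\eta]=0,\qquad d^{LC}\eta=2\sqrt{-1}\,s^*\varphi\wedge\eta .$$

## 3. The curvature identity

Let $(S,\varphi)$ be any circle bundle with connection over $M$. Its *cone* is the principal $\mathbb C^*$-bundle $\pi\colon N=S\times\mathbb R_{>0}\to M$. Let $r$ be the second coordinate, and put

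$$\xi=r\partial_r,\qquad \alpha=\frac{dr}{r}+i\varphi .$$

Then $\alpha$ is a connection form on $N$, and $(d\pi,\alpha)$ identifies $TN$ with $\pi^*TM\oplus\mathbb C$. This gives $N$ an almost complex structure $J$, for which the fundamental field of $a\in\mathbb C$ is $a\xi$. We write $U=U^H+\alpha(U)\xi$ for the decomposition into horizontal and vertical parts.

Tensors on $\pi^*TM$, including pullbacks from $M$, are extended by zero to $TN$, and we omit $\pi^*$. We give the cone the Hermitian form

$$\tilde h=r^2(h-\bar\alpha\otimes\alpha).\tag{3.1}$$

We also write $D$ for the sum of the pullback connection on $\pi^*TM$ and the trivial connection on $\mathbb C$. It is complex-linear, preserves $r^{-2}\tilde h$, and has curvature $R$.

Now let $A\colon N\to\mathcal C$ be any map over $M$, viewed as an endomorphism-valued 1-form on $N$. Define a connection on $TN$ by

$$\nabla^A=D+\alpha+B+A,\qquad B_UW=\alpha(W)\,U^H+h(U,W)\,\xi ,$$

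where $\alpha$ acts by scalar multiplication. Directly from the definition,

$$\nabla^A(a\xi)=a\,\mathrm{id}\qquad\text{for every constant }a\in\mathbb C.\tag{3.2}$$

The connection $\nabla^0$ is complex-linear and preserves $\tilde h$. Indeed, $D+dr/r$ preserves $\tilde h$, and both $i\varphi(U)$ and $B_U$ are skew-Hermitian. For $B_U$ this is visible from

$$\tilde h(B_UV,W)=r^2\big(\overline{\alpha(V)}\,h(U,W)-h(V,U)\,\alpha(W)\big).$$

Since $\tilde\omega(A_UV,W)$ is symmetric in $V,W$, it follows that

$$\nabla^A\tilde\omega=0.\tag{3.3}$$

**Lemma 1.** *For all $\varphi$ and $A$, the curvature of $\nabla^A$ is*

$$R^A=i(d\varphi+2\omega)\,\mathrm{id}+G+K,\tag{3.4}$$

*where*

$$G=R+R_{FS}+A\wedge A,\qquad K=d^DA+2i\varphi\wedge A .$$

*The values of $G$ and $K$ annihilate $\mathbb C\xi$. Moreover, $R^A=0$ if and only if $d\varphi=-2\omega$ and $G=K=0$.*

*Proof.* With $C=\alpha+B+A$, we have $R^A=R+d^DC+C\wedge C$.

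The form $B$ is the pullback of a parallel $\operatorname{End}(TM\oplus\mathbb C)$-valued 1-form on $M$. As $D$ is torsion-free on $M$, this gives $d^DB=0$. Hence

$$d^DC=i\,d\varphi\;\mathrm{id}+d^DA .$$

Since $B_U$ is complex-linear and $A_U$ is antilinear, the terms of $C\wedge C$ containing $\alpha$ add up to $(\alpha-\bar\alpha)\wedge A=2i\varphi\wedge A$. The products of $B$ with $A$ and with itself are

$$
\begin{aligned}
A_UB_VW&=\overline{\alpha(W)}\,A_UV,\\
B_UA_VW&=h(U,A_VW)\,\xi,\\
B_UB_VW&=h(V,W)\,U^H+h(U,V)\,\alpha(W)\,\xi .
\end{aligned}
$$

The first two are symmetric in $U,V$, so $A\wedge B=B\wedge A=0$. Antisymmetrising the third gives $B\wedge B=R_{FS}+2i\omega\,\mathrm{id}$. The only remaining term is $A\wedge A$, and (3.4) follows.

Because $D$ is complex-linear and preserves the splitting of $TN$, the values of $G$ and $K$ annihilate $\mathbb C\xi$, those of $G$ are complex-linear, and those of $K$ are antilinear. If $R^A=0$, applying (3.4) to $\xi$ gives $d\varphi=-2\omega$. The linear and antilinear parts then give $G=K=0$. The converse is immediate. ∎

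**Lemma 2.** *$G=K=0$ if and only if $A$ is independent of $r$ and $A|_S$ satisfies (2) and (3). In that case (D1) and (D2) hold for every local section.*

*Proof.* Call a form *horizontal* if its contraction with every vertical vector is zero. The form $G$ is always horizontal, and $K$ vanishes on pairs of vertical vectors.

Let $Z$ be a fundamental field, and let $V,W$ be horizontal lifts of vector fields on $M$. Then $A_Z=0$, $[Z,V]=0$ and $D_ZW=0$, so

$$K(Z,V)W=D_Z(A_VW)+2i\varphi(Z)A_VW .$$

On a fibre $\pi^{-1}(x)$, the map $A$ takes values in the fixed vector space $\mathcal C_x$, and $D_Z$ is ordinary differentiation. Parametrise the fibre as $u\,re^{it}$ with $u\in S$. Then $K$ is horizontal exactly when $\partial_rA=0$ and $\partial_tA=-2iA$, that is, when

$$A(u\,re^{it})=e^{-2it}A(u).\tag{3.5}$$

This says that $A$ is independent of $r$ and satisfies (2).

Assume (3.5). The action of $\mathbb C^*$ preserves $D$ and $\varphi$. Pullback by an element of argument $t$ therefore multiplies $K$ by $e^{-2it}$. It fixes $G$, because the two phases in $A\wedge A$ cancel by antilinearity. Being horizontal and equivariant, $G$ and $K$ vanish over the domain of a section $s$ if and only if $s^*G=s^*K=0$. Since $\pi\circ s=\mathrm{id}$, these two equations are (D1) and (D2). ∎

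## 4. Proof of the theorem

For any connection $\nabla$ on $TN$, the torsion is $d^\nabla\mathrm{id}$, and $d^\nabla\nabla$ is the curvature. Differentiating (3.2) and using Lemma 1, we get

$$d^{\nabla^A}(a\,\mathrm{id})=R^A(a\xi)=ia\,(d\varphi+2\omega)\,\xi .$$

Take $a=1$ and $a=i$, and recall that $\nabla^0$ preserves $J$ and $\tilde h$. We obtain:

> **(∗)** If (1) holds, every $\nabla^A$ is torsion-free and satisfies $d^{\nabla^A}J=0$. In particular, $\nabla^0$ is the Levi-Civita connection of the cone. Since $\nabla^0J=0$, the cone is pseudo-Kähler.

### From a triple to a structure

Let $(S,\varphi,A)$ satisfy (1)–(3). Extend $A$ to the cone so that it is independent of $r$, and put $\nabla=\nabla^A$. By (∗), the cone is pseudo-Kähler and $\tilde D=\nabla^0$.

Properties (P1) and (P4) follow from (3.1), and (P3) follows from (3.2). Lemmas 1 and 2 show that $\nabla$ is flat. The rest of (P2) is (∗) and (3.3).

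### From a structure to a triple

Let $(N,J,\tilde h,\nabla)$ be a projective special Kähler structure. We show that $N$ is a cone as in Section 3, and that $\nabla=\nabla^A$ for some $A$.

**The cone.** For $a\in\mathbb C$ we have $\tilde D(a\xi)=a\,\mathrm{id}$, so $\mathcal L_{a\xi}U=\tilde D_{a\xi}U-aU$. Hence

$$\mathcal L_{a\xi}J=0,\qquad \mathcal L_{a\xi}\tilde h=(a+\bar a)\,\tilde h .$$

Thus $z\in\mathbb C^*$ preserves $J$ and multiplies $\tilde h$ by $|z|^2$. Put

$$r=\sqrt{-\tilde g(\xi,\xi)},\qquad S=r^{-1}(1),\qquad \alpha=-r^{-2}\,\tilde h(\xi,\cdot).$$

Since $r(uz)=|z|\,r(u)$, the set $S$ is a principal circle bundle and $N=S\times\mathbb R_{>0}$.

The form $\alpha$ is invariant and $\alpha(a\xi)=a$, so it is a connection form, with kernel $(\mathbb C\xi)^\perp$. Its real part is $dr/r$, because $d(r^2)=-2\tilde g(\xi,\cdot)$ by (P3). Therefore $\alpha=dr/r+i\varphi$ for a connection form $\varphi$ on $S$. By (P4) and homogeneity, $(d\pi,\alpha)$ is complex-linear and $\tilde h$ is given by (3.1). So $N$ is the cone of $(S,\varphi)$.

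Cartan's formula gives

$$2\tilde\omega=\mathcal L_\xi\tilde\omega=d(\iota_\xi\tilde\omega)=-d(r^2\varphi).$$

By (3.1), $\tilde\omega$ restricts to $\pi_S^*\omega$ on $S$, so (1) holds. Hence $\tilde D=\nabla^0$ by (∗).

**The connection.** Put $A=\nabla-\tilde D$. Both connections are torsion-free, make $J$ a closed 1-form, and preserve $\tilde\omega$. Subtracting these conditions gives

$$A_UV=A_VU,\qquad A_U(iV)=A_V(iU),\qquad \tilde\omega(A_UV,W)=\tilde\omega(A_UW,V).$$

By the first and third equations, $c(U,V,W)=\tilde\omega(A_UV,W)$ is totally symmetric. By the second, a factor $i$ can be moved between any two arguments of $c$. Hence $\tilde g(A_UV,W)=c(U,V,iW)$ is totally symmetric too.

So $\tilde h(A_UV,W)$ is symmetric, and therefore complex-trilinear. By (P3) we have $A_U\xi=0$, so this form vanishes whenever one argument is vertical. Thus $A$ is a map $N\to\mathcal C$ over $M$, and $\nabla=\nabla^A$. Since $\nabla$ is flat, Lemmas 1 and 2 show that $A$ is independent of $r$, and that $A|_S$ satisfies (2), as well as (D1) and (D2) for every local section.

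### The constructions are inverse

We have just shown that every structure is the one built from its own triple. Conversely, the structure built from $(S,\varphi,A)$ returns the level set $\{r=1\}=S$, the form $\operatorname{Im}\alpha=\varphi$, and the tensor $\nabla^A-\nabla^0=A$. Neither construction involves a choice, so both respect isomorphisms. This proves the theorem. ∎

## 5. Two complements

**Signature.** Positivity of $g$ was used only for the signature requirement in (P1). If that requirement is weakened to $\tilde g(\xi,\xi)<0$, the same proof works for a pseudo-Kähler $M$ of any signature. The possibility of such an extension is mentioned in [M, §1].

**Condition (1) is often automatic.** Since Lemma 1 does not assume (1), it can be used to deduce it.

**Proposition.** *Suppose $(S,\varphi,A)$ satisfies (2) and (3). Then (1) holds over every point of $M$ at which the cubic form $h(A_XY,Z)$ is not the cube of a (possibly zero) complex-linear form. If such points are dense, the triple defines a projective special Kähler structure.*

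*Proof.* The real 2-form $\beta=d\varphi+2\omega$ is closed and descends to $M$. Extend $A$ independently of $r$. By Lemmas 1 and 2, $R^A=\beta\otimes J$. Since $\nabla^AJ=[A,J]=-2iA$, the Bianchi identity gives $\beta\wedge A=0$.

Thus $\beta\wedge\ell=0$ for each complex-linear form $\ell\colon X\mapsto h(A_XY,Z)$. If these forms span a space of dimension at most one, the cubic form is a cube, by symmetry. Otherwise two of them, $\ell_1$ and $\ell_2$, are independent. As $\beta$ is real, also $\beta\wedge\bar\ell_1=0$. A 2-form whose wedge product with each of three independent 1-forms vanishes is zero, so $\beta=0$ at that point. The last assertion follows from continuity and the theorem. ∎

Some hypothesis on $A$ is needed. On complex hyperbolic space, where $R=-R_{FS}$, the choice $A=0$ satisfies (2) and (3) for every $\varphi$.
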